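\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\g}{\mathsf g}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Non-linear Stability of Co-parallel Riemann Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Co-parallel Riemann ellipsoids of type $S_2$ are saddle points of the reduced energy, so their linear stability does not settle their non-linear behaviour. We prove that all but countably many of the linearly stable ones are formally stable, and that they are stable for exponentially long times outside a set of Hausdorff dimension zero. On the curve where linear stability is lost, both properties hold without exception, and a supercritical pitchfork bifurcation takes place at every point, resonant or not. No step is numerical. The non-degeneracy conditions follow from sharp inequalities between the frequencies and from the Ax--Schanuel theorem for elliptic integrals.
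\end{abstract}

\section{Introduction}

Dirichlet observed that a homogeneous, incompressible, self-gravitating fluid admits motions which are linear in the coordinates, so that the free surface is an ellipsoid at all times. Riemann \cite{Riemann} found the steady motions of this kind. Those with distinct semi-axes fall into five types, $S_2$, $S_3$, I, II and III. He showed that the $S_3$-ellipsoids and the counter-parallel $S_2$-ellipsoids minimise the energy at fixed angular momentum and circulation, which makes them Liapunov stable. The co-parallel $S_2$-ellipsoids are saddle points, and his method gives no conclusion for them.

A century later Chandrasekhar \cite{Chandra} computed the oscillation frequencies. He found that co-parallel ellipsoids remain spectrally stable up to a curve $G=0$, from which the ellipsoids of type III branch off. Fass\`o and Lewis \cite{FL} took up the non-linear problem. From normal forms computed numerically at a finite set of parameter values, they obtained evidence of Nekhoroshev stability away from finitely many resonance curves, and they point out that this evidence is not a proof.

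The closest work to ours is that of Mokhtari, Palaci\'an and Yanguas \cite{MPY}. Their Theorem 4.1 states that co-parallel $S_2$-ellipsoids are linearly stable for $G<0$, are unstable for $G>0$, and undergo a quasi-periodic pitchfork bifurcation on $G=0$. Their Theorem 9.1 describes the accompanying bifurcation of equilibria. The normal forms are obtained symbolically, but the signs of the frequencies and of the decisive quartic coefficient are checked numerically, and neighbourhoods of four resonant points are removed from the curve. Non-linear stability, and formal stability in particular, is left as a problem for future work. Other recent papers concern bifurcations from MacLaurin spheroids \cite{Olmos} and linear stability under non-ellipsoidal or viscous perturbations \cite{Labarbe}.

In this paper we prove a non-linear version of that theorem, within Dirichlet's class of motions (Theorem \ref{main}). For $G<0$ we obtain formal stability outside a countable set, and Nekhoroshev stability outside a set of Hausdorff dimension zero. In particular, no resonance curve has to be discarded, whatever its order. On $G=0$ both properties hold at every point, and so does the supercritical bifurcation of equilibria.

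The stability mechanism is classical \cite{Moser,Bruno,Carcamo}: one restricts the normal form to the zero set of its quadratic integrals. The difficulty is to verify, for infinitely many resonances at once, that the restriction does not vanish. We use functional transcendence \cite{BT,BCFN} to show that a degeneracy along an arc of ellipsoids would propagate to a larger algebraic family of Hamiltonians. This family has a limit in which the normal form is that of a central force problem, and there the degeneracy can be excluded by hand.

Section \ref{formulation} recalls the Hamiltonian, and Section \ref{equilibria} describes the equilibria and states the main result. Section \ref{linear} contains the linear analysis and Section \ref{pitchfork} the bifurcation. Resonances are studied in Section \ref{resonances}, and the stability statements are proved in Section \ref{nonlinear}. Section \ref{conclusions} says what remains open. The two appendices contain the transcendence lemma and the normal form estimates.

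\section{Formulation of the problem}\label{formulation}

We use the reduced system of \cite{FL,MPY}. The semi-axes $b_1>b_2>b_3$ lie on a surface $b_1b_2b_3=\mathrm{const}$ and have conjugate momenta $c\in\mathbb R^2$. The angular momentum $\eta_l=(m_1,m_2,m_3)$ and the circulation $\eta_r=(m_4,m_5,m_6)$ evolve by $\dot\eta=\eta\times\partial H/\partial\eta$, so their lengths are conserved. Put $v_j=(m_j,m_{j+3})$, and let $\{i,j,l\}=\{1,2,3\}$. The Hamiltonian is
\[
H=\tfrac12\,c\cdot\mathcal K(b)c+\tfrac12\sum_{j=1}^3v_j\cdot\mathcal J_j v_j+\V(b),\qquad
\mathcal J_j=\begin{pmatrix}\alpha_j&\beta_j\\ \beta_j&\alpha_j\end{pmatrix},\quad
\alpha_j\pm\beta_j=\frac1{(b_i\mp b_l)^2}.
\]
The first term is the Legendre transform of $\frac12\sum\dot b_j^2$ on the surface. Note that $\alpha_1,\alpha_3>\alpha_2$. With $\Delta^2=\prod(s+b_j^2)$, the potential and the associated integrals are
\[
\V=-2\pi\g\int_0^\infty\frac{ds}{\Delta},\qquad
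A_i=2\pi\g\int_0^\infty\frac{ds}{(s+b_i^2)\Delta},\qquad
C_n=2\pi\g\int_0^\infty\frac{s^n\,ds}{\Delta^3}.
\]
Denoting derivatives of $\V$ by subscripts, we have
\begin{equation}\label{derivs}
\V_i=b_iA_i,\qquad A_i=C_2+(b_j^2+b_l^2)C_1+b_j^2b_l^2C_0,\qquad \V_{ij}=-b_ib_j(C_1+b_l^2C_0),
\end{equation}
\begin{equation}\label{pde}
\sum b_i\V_i=-\V,\qquad (b_i^2-b_j^2)\V_{ij}=b_j\V_i-b_i\V_j .
\end{equation}
Hence every derivative of $\V$ is a linear combination of $C_0,C_1,C_2$ with coefficients rational in $b$.

\section{The equilibria: $S_2$-ellipsoids}\label{equilibria}

An $S_2$-ellipsoid is an equilibrium with $c=0$, $\eta_l=Le_2$ and $\eta_r=Re_2$. Its semi-axes form a critical point, on the surface of constant volume, of
\[
U=\V+\frac{(L+R)^2}{4(b_1-b_3)^2}+\frac{(L-R)^2}{4(b_1+b_3)^2}.
\]
It is \emph{co-parallel} if $LR>0$. In that case we may take $L,R>0$, by time reversal.

Choose the unit of length so that $b_1b_3=1$ at the equilibrium. There we write $(x,y,z)=(b_1^2,b_2^2,b_3^2)$ and $h=(x+z)/2>1$, so that $xz=1$. Define
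\begin{equation}\label{STheta}
\begin{gathered}
S=C_2+yC_1,\qquad \Theta=yC_2+(2hy-1)C_1=yS+(x-y)(y-z)C_1,\\
P_1=C_2+zC_1=\frac{xS-\Theta}{x-y},\qquad P_3=C_2+xC_1=\frac{\Theta-zS}{y-z}.
\end{gathered}
\end{equation}
With $p=yA_2$, formulae \eqref{derivs} give
\begin{equation}\label{A13}
xA_1=p+xS-\Theta,\qquad zA_3=p+zS-\Theta .
\end{equation}
The equilibrium conditions $b_i\partial_iU=p$ therefore read
\[
L+R=2(h-1)\nu,\qquad L-R=2(h+1)\mu,\qquad \nu^2=S+\Theta,\qquad \mu^2=S-\Theta .
\]
Thus $S_2$-ellipsoids exist exactly when $\Theta\le S$, which forces $y<1$, and
\begin{equation}\label{LR}
LR=2(1+h^2)\Theta-4hS .
\end{equation}
The function $G$ of \cite{FL,MPY} and a companion of it are
\[
G=\Theta-4zP_1,\qquad \widetilde G=\Theta-4xP_3<0 .
\]

Let $u$ be the displacement from an equilibrium in the variables $(b,c,\eta_l,\eta_r)$. We allow perturbations that change $\|\eta_l\|$ and $\|\eta_r\|$.
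\begin{itemize}
\item The equilibrium is \emph{formally stable} if there are a formal power series first integral and an integer $M$ such that each truncation of degree at least $M$ is bounded below, near $u=0$, by a positive multiple of $|u|^M$.
\item It is \emph{Nekhoroshev stable} if for each $\alpha\in(0,\frac12)$ there is $\beta>0$ such that, for all small $\e$,
\[
|u(0)|\le\e\quad\Longrightarrow\quad |u(t)|\le\e^{\alpha}\ \text{ for }\ |t|\le\exp(\e^{-\beta}).
\]
\end{itemize}

\begin{thm}\label{main}
The co-parallel $S_2$-ellipsoids have the following properties.
\begin{enumerate}
\item[i.] If $G<0$, the quadratic Hamiltonian has the normal form $\omega_1I_1+\omega_2I_2+\omega_3I_3-\omega_4I_4$, with
\begin{equation}\label{gaps}
\omega_1>\omega_2>2\omega_4>0,\qquad \omega_3>3\omega_4 .
\end{equation}
These ellipsoids are formally stable outside a countable subset of the parametric plane $b_2/b_1$--$b_3/b_1$. They are Nekhoroshev stable outside a subset of Hausdorff dimension zero.

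\item[ii.] The set $G=0$ is a regular analytic curve. Every ellipsoid $\mathcal E$ on it is formally stable and Nekhoroshev stable, and undergoes a supercritical pitchfork bifurcation. That is, for nearby $(L,R)$ the equilibria near $\mathcal E$ are one $S_2$-ellipsoid and, if and only if this ellipsoid has $G>0$, a symmetric pair of linearly stable equilibria of type III.

\item[iii.] If $G>0$, the ellipsoid is unstable.
\end{enumerate}
\end{thm}

The linear stability boundary and item iii are those of \cite{Chandra,MPY}; we obtain them along the way. The proof occupies Sections \ref{linear}--\ref{nonlinear}.

\section{Linear stability of co-parallel $S_2$-ellipsoids}\label{linear}

As in \cite{MPY}, we take canonical coordinates on the sphere $\|\eta_l\|=L$ by
\[
(m_1,m_3)=(-q_1,p_1)\sqrt{L-\tfrac14(q_1^2+p_1^2)},\qquad m_2=L-\tfrac12(q_1^2+p_1^2),
\]
and likewise $(q_2,p_2)$ on $\|\eta_r\|=R$. We call these four variables \emph{odd} and the variables $(b,c)$ \emph{even}. The Hamiltonian is invariant under the involution $\sigma$ that changes the sign of the odd variables. Its quadratic part $H_2$ therefore splits into an even block, with frequencies $\omega_1,\omega_2$, and an odd block, with frequencies $\omega_3,\omega_4$. The odd block is
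\[
H_2^{\rm odd}=\tfrac12v_1\cdot M_1v_1+\tfrac12v_3\cdot M_3v_3,\qquad
M_j=\mathcal J_j-\diag\Big(\alpha_2+\beta_2\frac RL,\ \alpha_2+\beta_2\frac LR\Big).
\]
Its characteristic equation goes back to Chandrasekhar \cite{Chandra}.

\begin{lem}\label{odd}
For a co-parallel ellipsoid, $\omega_3^2$ and $\omega_4^2$ are the roots of
\[
\chi(w)=w^2-(S+2P_1+2P_3)w+\tfrac14G\widetilde G .
\]
They are real, and $\omega_4^2<\Theta/(2h)<\omega_3^2$. The form $H_2$ is positive definite on the eigenplane of $\omega_3$. Moreover, $\det M_1$ has the sign of $G$, and $\det M_3<0$.
\end{lem}

\begin{proof}
With $\D=\diag(L,R)$, the linearised equations are $\dot v_1=\D M_3v_3$ and $\dot v_3=-\D M_1v_1$. Put $d_j=b_i-b_l$ and $a_j=b_i+b_l$. In the basis $(1,1),(1,-1)$,
\[
2\D M_j=\begin{pmatrix}\nu(d_2^2/d_j^2-1)&\mu(a_2^2/a_j^2-1)\\ \mu(a_2^2/d_j^2-1)&\nu(d_2^2/a_j^2-1)\end{pmatrix}.
\]
Expanding and using \eqref{STheta},
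\[
\det\D M_1=\frac{(x-y)^2}{2(y-z)^2}\,G,\qquad \det\D M_3=\frac{(y-z)^2}{2(x-y)^2}\,\widetilde G .
\]
Each of the four terms of the trace of the product has a factor of the form $\big(\frac{(r+s)^2}{r^2}-1\big)\big(\frac{(r+s)^2}{s^2}-1\big)=1+\frac{2(r+s)^2}{rs}$. Adding them gives
\[
\operatorname{tr}(\D M_3\D M_1)=S+\frac{4(hy-1)S+4(h-y)\Theta}{(x-y)(y-z)}=S+2P_1+2P_3 .
\]
This proves the formula for $\chi$. From \eqref{LR} and $P_1P_3=S(C_2+2hC_1)-\Theta C_1$ we get the factorisation
\begin{equation}\label{factor}
\chi\Big(\frac{\Theta}{2h}\Big)=-\frac{LR}{8h^2}\,\big(8h(C_2+2hC_1)-\Theta\big).
\end{equation}
Since $C_2+2hC_1=S+(2h-y)C_1\ge\Theta$, this value is negative. So $\Theta/(2h)$ separates the roots.

To find the sign of $H_2$, regard $(x,y,S,\Theta)$ as independent parameters that define $C_1,C_2$ through \eqref{STheta}. The argument above needs only $z<y$, $yS\le\Theta\le S$ and $LR>0$. Since $z<2h/(1+h^2)$, we can keep these conditions while we move $y$ below $2h/(1+h^2)$ and then decrease $\Theta$ until one momentum, say $R$, tends to zero. The larger root stays simple and positive, so the sign of $H_2$ on its eigenplane does not change. In the limit
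\[
2H_2^{\rm odd}=L(\alpha_1-\alpha_2)q_1^2+L(\alpha_3-\alpha_2)p_1^2-\beta_2L\,(q_2^2+p_2^2),\qquad (\beta_2L)^2=\Theta/(2h).
\]
The sum of the roots exceeds $\Theta$, so $\Theta/(2h)$ is the smaller one. The larger root thus belongs to the positive oscillator.
\end{proof}

For the even block write $\delta b_i=b_i\xi_i$, with $\xi_1+\xi_2+\xi_3=0$, and put
\[
B=\xi_1^2+\xi_2^2+\xi_3^2,\qquad T=x\xi_1^2+y\xi_2^2+z\xi_3^2 .
\]
Then $\omega_1^2\ge\omega_2^2$ are the eigenvalues, relative to $T$, of the Hessian $\A$ of $U$ on the surface.

\begin{lem}\label{even}
Let $E=S+3yC_1$ and $\Pi=2p+2\Theta-(2hy+1)C_1$. Then
\begin{equation}\label{hessian}
\A=\Pi B+ET-(4yS+5\Theta)\xi_2^2 .
\end{equation}
Its eigenvalues are distinct, even if $\Pi$ is replaced by any other real number. If $G\le0$, then $\omega_2^2>2\Theta/h$.
\end{lem}

\begin{proof}
Homogeneity gives $\sum_jb_j\V_{ij}=-2\V_i$, and on our plane $(\xi_i-\xi_j)^2=2B-3\xi_l^2$. So by \eqref{derivs}
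\begin{align*}
\V''&=-2\sum b_i^2A_i\xi_i^2+\sum_{i<j}b_i^2b_j^2(C_1+b_l^2C_0)(\xi_i-\xi_j)^2\\
&=\sum b_i^2A_i\xi_i^2-(2hy+1)C_1B-3C_2T .
\end{align*}
The constraint adds $pB$, and the other two terms of $U$ add $3S(x\xi_1^2+z\xi_3^2)-6\Theta\xi_1\xi_3$. Now \eqref{A13} and $2\xi_1\xi_3=\xi_2^2-\xi_1^2-\xi_3^2$ give \eqref{hessian}. Since $x\ne z$, the forms $B,T,\xi_2^2$ are linearly independent, so $\A$ is not a multiple of $T$.

\emph{A lower bound for $\A$.} Integrating the derivative of $s/((s+y)\Delta)$ gives
\[
2A_2=P_1+P_3+6\pi\g\int_0^\infty\frac{s(s+x)(s+z)}{(s+y)\Delta^3}\,ds\ \ge\ P_1+P_3+3\Big(C_2+\frac{C_1}y\Big),
\]
because $(s+x)(s+z)\ge(s+y)(s+1/y)$. With $Z=yC_2+C_1$, this says $\Pi\ge2\Theta+2Z+3yC_2$. Hence
\[
\A\ge(2\Theta+2Z)(\xi_1^2+\xi_3^2)+S(x\xi_1^2+z\xi_3^2)+3y(P_3\xi_1^2+P_1\xi_3^2)+(2Z-3\Theta)\xi_2^2 .
\]
We have $\xi_1^2+\xi_3^2\ge\xi_2^2/2$ and $x\xi_1^2+z\xi_3^2\ge\xi_2^2/(2h)$, so the third term is at least $3yS\xi_2^2/(2h)$. Put $\theta=Z/\Theta$. Using $\Theta\le S$ and $yS\le Z$, we obtain
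\begin{equation}\label{lower}
\frac{\A}{\Theta}-\frac2hT\ \ge\ (2+2\theta)(\xi_1^2+\xi_3^2)+\Big(1-\frac2h\Big)(x\xi_1^2+z\xi_3^2)+\Big(\Big(2-\frac1{2h}\Big)\theta-3\Big)\xi_2^2 .
\end{equation}

\emph{Lower bounds for $\theta$.} We claim that $\theta\ge4/(3+h)$, and that $\theta\ge3/4$ when $h\ge2$. Since $\Theta-Z=2(hy-1)C_1$, we may assume $hy>1$. The condition $\Theta\le S$ is $(1-y)C_2\ge(2hy-1-y)C_1$. It gives
\[
(1-y)Z\ge\big(2y(hy-1)+1-y^2\big)C_1\ge2y^2(h-1)C_1 ,
\]
and therefore
\[
\frac{\Theta-Z}{Z}\le\frac{(hy-1)(1-y)}{y^2(h-1)}\le\frac{h-1}4 .
\]
This is the first claim. If $h\ge2$, then $z<1/3$. Put $t=xy$, so that $2hy=t(1+z^2)$. The condition $G\le0$ is $z(4-t)C_2\ge(2hy-1-4z^2)C_1$, whose right side is positive. Thus $t<4$, and
\[
(4-t)\,\frac{Z-3(\Theta-Z)}{C_1}\ge4(t^2-5t+7)-4z^2t(4-t)\ge3-16z^2>0 .
\]
This is the second claim.

\emph{Positivity of \eqref{lower}.} If $h\ge2$, the right side is at least $\frac72(\xi_1^2+\xi_3^2)-\frac{27}{16}\xi_2^2$, which is positive definite. If $1<h<2$, put $\xi_1=r+s$ and $\xi_3=r-s$. Half of the right side is
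\[
\Big(h-6+\Big(6-\frac1h\Big)\theta\Big)r^2+(h+2\theta)s^2-2\,\frac{2-h}{h}\sqrt{h^2-1}\;rs .
\]
By the first claim, the coefficient of $s^2$ is at least $3$, and that of $r^2$ is at least
\[
\frac{(h-1)(h^2-2h+4)}{h(h+3)}\ge\frac{3(h-1)}{h(h+3)} .
\]
So it suffices that $9h>(h+1)(h+3)(2-h)^2$. This holds because $(h+1)(2-h)\le2$ and $(h+3)(2-h)\le4$.
\end{proof}

The linear part of Theorem \ref{main} follows. If $G>0$, then $\omega_4^2<0$, which gives item iii. If $G<0$, both $M_1$ and $M_3$ are indefinite, so $H_2$ is negative on the eigenplane of $\omega_4$. The two lemmas give $\omega_2^2>2\Theta/h>4\omega_4^2$. Since $P_1+P_3>2S$, they also give $\omega_3^2+\omega_4^2>5S>10\omega_4^2$. This proves \eqref{gaps}.

\begin{remark}
The constants $2$ and $3$ in \eqref{gaps} are optimal. Along the boundary $\Theta=S$ the ellipsoid can tend to a sphere, where $C_0:C_1:C_2=15:6:8$. The two lemmas then give $\omega_1:\omega_2:\omega_3:\omega_4\to4:2:3:1$.
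\end{remark}

\section{The pitchfork bifurcation on the curve $G=0$}\label{pitchfork}

If $G\ge0$, then $\chi(\Theta/(2h))<0$, and the identity \eqref{factor} gives $LR>0$. So all $S_2$-ellipsoids with $G=0$ are co-parallel.

We check that $G=0$ is a regular curve. As a function of three independent variables $x,y,z$, the ratio $\varrho=C_2/C_1$ is homogeneous of degree one. It increases in each variable, because $s$ and $1/(s+b_i^2)$ have negative covariance for the weight $s\Delta^{-3}ds$. Hence $0<y\,\partial_y\varrho<\varrho$. Now $G/C_1=(y-4z)\varrho+2hy-1-4z^2$. On $G=0$ we have $(4z-y)\varrho<2hy$, and so
\[
\partial_y(G/C_1)=\varrho+2h-(4z-y)\,\partial_y\varrho>0 .
\]

Fix an ellipsoid with $G=0$. The matrix $M_1$ is singular. Its quadratic form is positive at $(L,R)$, where it agrees with that of $\mathcal J_1-\mathcal J_2>0$. So the odd block has signature $(+,+,0,-)$, and by Section \ref{linear} there are canonical coordinates, with $X,Y$ odd, in which
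\begin{equation}\label{H2zero}
H_2=\omega_1I_1+\omega_2I_2+\omega_3I_3-\tfrac12Y^2,\qquad \omega_j>0 .
\end{equation}
The Hessian is non-degenerate transversally to the $X$-axis. We eliminate the seven transversal variables by setting the corresponding derivatives of $H$ equal to zero. This leaves an even function $\mathrm{const}+Q_0X^4+O(X^6)$. The next lemma gives the sign that is found numerically in \cite{MPY}.

\begin{lem}\label{quartic}
At every $S_2$-ellipsoid with $G=0$ one has $Q_0<0$.
\end{lem}

\begin{proof}
Let $v=(L\theta_1,R\theta_2)$ span the kernel of $M_1$, normalised to match $X$. Put $F(b)=v\cdot M_1(b)v$, with $L$, $R$ and $v$ fixed. For $c=0$, $v_3=0$ and $v_1=Xv$, expanding $m_2m_5=LR\sqrt{(1-\theta_1^2X^2)(1-\theta_2^2X^2)}$ gives
\[
H=U(b)+\tfrac12F(b)X^2-\tfrac18\beta_2LR\,(\theta_1^2-\theta_2^2)^2X^4+O(X^6).
\]
The transversal odd variables are $O(X^3)$ after elimination, so they contribute $O(X^6)$. Eliminating $b$,
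\[
Q_0=-\tfrac18\beta_2LR\,(\theta_1^2-\theta_2^2)^2-\tfrac18\nabla F\cdot\A^{-1}\nabla F .
\]
Both terms are non-positive, by Lemma \ref{even}. Suppose the first vanishes. Then $\D M_1\D$ annihilates $(1,1)$ or $(1,-1)$, so its diagonal entries are equal. Since $\alpha_1>\alpha_2$, this forces $L=R$. The eigenvalues of $M_1$ on $(1,\pm1)$ are then $(b_2\mp b_3)^{-2}-(b_1-b_3)^{-2}$, and the first is positive. Hence $F$ is a non-zero multiple of $(b_2+b_3)^{-2}-(b_1-b_3)^{-2}$. At a zero of this homogeneous function the differential is non-zero and vanishes in the radial direction. So it is non-zero on the surface, and the second term is negative.
\end{proof}

For nearby $(L,R)$ the same elimination gives an even analytic function $\varphi_0+\varphi_2X^2+\varphi_4X^4+\cdots$, with $\varphi_4<0$, whose critical points are the equilibria. The point $X=0$ is the $S_2$-ellipsoid, and $\varphi_2$ has the sign of $\det M_1$, that is, of $G$. Further critical points near zero exist exactly when $G>0$, and they are two non-degenerate maxima $\pm X_0$. Since $H$ is even in $v_3$, they have $v_3=0$ and $v_1\ne0$. In Riemann's classification they are therefore of type III.

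The Hessian of $H$ at these two points is non-degenerate of index two. By continuity from \eqref{H2zero}, it is positive definite on the six-dimensional invariant subspace of the eigenvalues near $\pm i\omega_1,\pm i\omega_2,\pm i\omega_3$. Hence it is negative definite on the complementary invariant plane, and both points are linearly stable. This proves the bifurcation statement in item ii. No non-resonance condition has been used.

\section{Resonances in the region $G<0$}\label{resonances}

Let $\RR$ be the set of $S_2$-equilibria of a given volume with $L,R>0$ and $G<0$. Since $\A>0$, it is an analytic surface with local coordinates $(L,R)$. Its map to the parametric plane is analytic and at most two-to-one, so it suffices to bound the exceptional sets in $\RR$. Put
\[
\lambda=(\omega_1,\omega_2,\omega_3,-\omega_4),\qquad \K=\{k\in\mathbb Z^4: k_3+k_4\text{ is even}\},\qquad |k|=\sum|k_j| .
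\]
Because of the symmetry $\sigma$, only harmonics in $\K$ occur in $H$. A \emph{resonance} is a non-zero $k\in\K$ with $k\cdot\lambda=0$, and $|k|$ is its order. We write $k\ge0$ when all entries are non-negative. By \eqref{gaps}, a non-zero real vector $k\ge0$ with $k\cdot\lambda=0$ satisfies
\begin{equation}\label{kfour}
k_4>2k_1+2k_2+3k_3 .
\end{equation}
In particular, \emph{every resonance of order at most four has entries of both signs}.

Let $\RR^*\subset\RR$ be the open set with no resonance of order at most four. There the Birkhoff normal form begins with $\lambda\cdot I+Q(I)$, where the quadratic form $Q$ depends analytically on the point. The following proposition is the key step.

\begin{prop}\label{arcs}
Let $\Gamma\subset\RR$ be a non-constant analytic arc.
\begin{enumerate}
\item[(a)] The vectors $k\in\mathbb R^4$ with $k\cdot\lambda\equiv0$ on $\Gamma$ form a space of dimension at most one.
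\item[(b)] If $\Gamma\subset\RR^*$ and $k\ge0$ is such a vector, $k\neq0$, then $Q(k)\not\equiv0$ on $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $k\cdot\lambda\equiv0$ with $k\ne0$. Let $\g$ vary as well. This only rescales time, so it preserves the identities in question. All quantities are now functions of $\g$ and of the parameter of $\Gamma$. Put $\mathbb F=\C(x,y,S,\Theta)$. By Lemma \ref{transc}, the field $\mathbb F(\Pi)=\C(x,y,C_0,C_1,C_2)$ has transcendence degree at least four. The Taylor coefficients of $H$, the frequencies and the coefficients of $Q$ are algebraic over it. There are two cases.

\medskip\noindent\textbf{Case 1: $\Pi$ is transcendental over $\mathbb F$.}
A non-zero algebraic function of one variable over $\mathbb F$ can vanish only at values algebraic over $\mathbb F$. So our identities persist when $\Pi$ is varied in \eqref{hessian} with $x,y,S,\Theta$ fixed.

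By Lemma \ref{even}, $\omega_1^2>\omega_2^2$ are analytic functions of $\Pi\in\mathbb R$ with positive derivatives. Decrease $\Pi$ until $\omega_2\to0$. Then $d\omega_2/d\Pi\to\infty$, while $d\omega_1/d\Pi$ stays bounded and positive, and $\omega_3,\omega_4$ are constant. Hence $k_2=0$, and then $k_1=0$. This proves (a).

For (b), we now have $k_3,k_4>0$. The cubic terms of $H$ that contain odd variables are $\xi\cdot f$, where $f$ is the gradient of $H_2^{\rm odd}$ with respect to the shape. Let $f_l$ be the Fourier coefficients of $f$ on the torus $I=k$, and let $H_4^{\rm odd}$ be the purely odd quartic part of $H$. Second-order averaging gives
\[
Q(k)=\langle H_4^{\rm odd}\rangle-\tfrac12\sum_l\bar f_l\cdot\big(\A-(l\cdot\lambda)^2T\big)^{-1}f_l
=\langle H_4^{\rm odd}\rangle-\frac1{2\Pi}\sum_l\bar f_l\cdot B^{-1}f_l+O(\Pi^{-2})
\]
as $\Pi\to\infty$, since only $\A$ depends on $\Pi$. If $Q(k)\equiv0$, then $f$ vanishes on the torus. A quadratic form in the odd variables that vanishes there is a multiple of $k_4I_3-k_3I_4$, and hence of $H_2^{\rm odd}$. So the ratio $\beta_1/\beta_3$ of the coefficients of $q_1q_2$ and $p_1p_2$ in $H_2^{\rm odd}$ is stationary with respect to the shape. This is false, since
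\[
\frac{\beta_1}{\beta_3}=\frac{b_3(b_1^2-b_2^2)^2}{b_1(b_2^2-b_3^2)^2}
\]
is homogeneous of degree zero and has a negative derivative in $b_2$.

\medskip\noindent\textbf{Case 2: $\Pi$ is algebraic over $\mathbb F$.}
Now $x,y,S,\Theta$ are algebraically independent. All our quantities are algebraic functions of these four variables, and all algebraic identities between them persist under analytic continuation. This includes the derivatives of \eqref{pde}, evaluated at the equilibrium. We let $x\to1$, with $(y,S,\Theta)$ fixed and generic. Each quantity has a Puiseux expansion in $x-1$ whose coefficients are algebraic functions of $(y,S,\Theta)$.

\emph{Step 1: the limiting frequencies.} Put $d=b_1-b_3$ and $a=b_1+b_3$. At $x=1$ we have $d=0$, $G=\widetilde G$ and $P_1=P_3=P$, where $P=(S-\Theta)/(1-y)$. By the formula for $\chi$, the numbers $(\lambda_3\pm\lambda_4)^2$ tend to $\nu^2$ and to $W^2=(9-y)P$, in some order. We may use $(y,\nu,W)$ as independent variables. In particular $\lambda_3/\lambda_4$ is not constant, so $(k_1,k_2)\ne0$.

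At $x=1$ the forms $\A$ and $T$ are diagonal in the directions $(1,0,-1)$ and $(1,-2,1)$, which vary $d$ and $a$ respectively. The corresponding frequencies satisfy
\[
\omega_d^2=E+\Pi,\qquad \omega_a^2=E+\frac{3\Pi-8yS-10\Theta}{1+2y}.
\]
If $\Pi$ were unbounded as $x\to1$, then $\lambda_1,\lambda_2$ would be unbounded and $\lambda_1^2/\lambda_2^2$ would tend to $(3/(1+2y))^{\pm1}$. For generic $y$ this contradicts $k\cdot\lambda=0$. So $\Pi$ has a finite limit, and so do $C_0,C_1,C_2$. At $x=1$ we have $E=4S-3C_2$ and $(1-y)C_2=S-yP$. Eliminating $\Pi$,
\begin{equation}\label{slice}
(1+2y)\,\omega_a^2-3\omega_d^2=-6\nu^2+\frac{4-10y}{9-y}\,W^2 .
\end{equation}
Suppose the limiting frequencies satisfied two independent linear relations with constant complex coefficients. Then $\omega_a$ and $\omega_d$ would be linear forms in $\nu,W$ with constant coefficients. The left side of \eqref{slice} would be a polynomial in $y$, and the right side is not. We conclude:
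\begin{equation}\label{one}
\text{every constant linear relation among the limiting frequencies is a multiple of }k .
\end{equation}
This proves (a).

\emph{Step 2: the limiting potential.} The derivatives of $\V$ of order at most two are bounded. Use the variables $(a,d,b_2)$, and let $D_n$ be the largest modulus of a derivative of order at most $n$. Differentiate the first equation of \eqref{pde}, and the second for the pairs $(1,2)$ and $(2,3)$. This shows that a derivative of order $n$ containing $\partial_{b_2}$ is $O(D_{n-1})$, and that one containing $\partial_a$ is $O(D_{n-1}+|d\,\partial_d^n\V|)$. The equation for the pair $(1,3)$ is
\[
d\,\V_{dd}+\V_d=d\,(\V_{aa}+\V_a/a).
\]
Differentiating it once and twice in $d$ gives
\begin{equation}\label{log}
d\,\V_{ddd}=\V_d/d-\V_{dd}+o(1)\longrightarrow2\kappa,\qquad d^2\V_{dddd}\longrightarrow-6\kappa,
\end{equation}
for some finite $\kappa$. All other third derivatives are $O(1)$, and all other fourth derivatives are $O(1/d)$. On the surface of constant volume $b_2$ is a regular function of $(a,d^2)$. So these statements also hold for the restriction of $\V$ to the surface, which we use from now on.

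The term $\frac12v_2\cdot\mathcal J_2v_2$ of $H$ contains
\[
\frac{(L+R-\N)^2}{4d^2},\qquad \N=\tfrac12(q_1^2+p_1^2+q_2^2+p_2^2).
\]
Apart from this expression and $\V$, all terms of $H$ have bounded Taylor coefficients, since $L$ and $-R$ tend to $2\mu\ne0$. At the equilibrium $L+R=\nu d^2$, so $\V_d/d=\nu^2/2$. In the limit the variable $d$ has mass $\frac12$. Hence $\omega_d^2=2\V_{dd}+3\nu^2=4\nu^2-4\kappa$.

\emph{Step 3: the limiting normal form.} Let $r$ be the equilibrium value of $d$. Scale all canonical displacements by $r$ and divide $H$ by $r^2$, which replaces $Q$ by $r^2Q$. Write $d=r(1+e)$. By \eqref{log}, the cubic and quartic terms converge to those of
\[
\frac{(\nu-\N)^2}{4(1+e)^2}+\kappa\log(1+e).
\]
These terms are
\[
u_3e^3+\nu\N e+u_4e^4-\tfrac32\nu\N e^2+\tfrac14\N^2,\qquad u_3=-\tfrac23\nu^2-\tfrac1{12}\omega_d^2,\quad u_4=\nu^2+\tfrac1{16}\omega_d^2 .
\]
In the limit $M_1=M_3$, so $\N$ commutes with $H_2^{\rm odd}$. Its own frequencies are $\pm1$, and therefore $\N=\pm I_3\pm I_4$.

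Assume the hypotheses of (b). By \eqref{one} and $\Gamma\subset\RR^*$, no divisor $l\cdot\lambda$ with $l\in\K$ and $0<|l|\le4$ vanishes in the limit. So $r^2Q$ converges to the quartic normal form $Q^0$ of the limiting Hamiltonian. Let $I_d$ be the action of the $d$-mode, so that $\langle e^2\rangle=2I_d/\omega_d$, and put $\vartheta=\nu/\omega_d$. The usual formula for an anharmonic oscillator gives
\begin{align*}
Q^0&=\Big(\frac32u_4-\frac{15u_3^2}{2\omega_d^2}\Big)\langle e^2\rangle^2-\Big(\frac32+\frac{6u_3}{\omega_d^2}\Big)\nu\N\langle e^2\rangle+\Big(\frac14-\vartheta^2\Big)\N^2\\
&=(1-4\vartheta^2)\Big(\frac{\N^2}4-2\vartheta\N I_d+\frac{1+20\vartheta^2}{6}\,I_d^2\Big).
\end{align*}
At $I=k$ we have $\N=\pm k_3\pm k_4\ne0$, by \eqref{kfour}. So $Q^0(k)$ is a non-zero polynomial in $\vartheta$ with constant coefficients. If $Q(k)\equiv0$, then $\vartheta$ is constant. Since $\nu=\pm\lambda_3\pm\lambda_4$, the equation $\nu-\vartheta\omega_d=0$ is then a constant linear relation whose last two coefficients are $\pm1$. It is not a multiple of $k$, because $k_4>k_3\ge0$. This contradicts \eqref{one}.
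\end{proof}

An analytic subset of a surface that contains no arc is discrete. We also need a quantitative consequence of the proposition.

\begin{lem}\label{dioph}
Outside a set of Hausdorff dimension zero, each point of $\RR$ admits $\tau>0$ such that the following holds for all large $N$. The vectors $k\in\K$ with $0<|k|\le N$ and $|k\cdot\lambda|<N^{-\tau}$ are parallel to one another. If one of them satisfies $k\ge0$, then the point lies in $\RR^*$ and $|Q(k/|k|)|\ge N^{-\tau}$.
\end{lem}

\begin{proof}
Consider the two functions
\[
\phi=|\varsigma_1\cdot\lambda|+|\varsigma_2\cdot\lambda|,\qquad \phi=|\varsigma\cdot\lambda|+|Q(\varsigma)| .
\]
For the first, the point ranges over a closed coordinate square in $\RR$, and $\varsigma=(\varsigma_1,\varsigma_2)$ over orthonormal pairs. For the second, the square lies in $\RR^*$, and $\varsigma\ge0$, $|\varsigma|=1$. In both cases $\phi$ is continuous and subanalytic on a compact set. By Proposition \ref{arcs}, it has finitely many zeros for each $\varsigma$.

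We use the uniform finiteness and growth properties of subanalytic sets \cite{DM}. For fixed $\varsigma$, the projection of $\{\phi\le\delta\}$ on either axis is a union of at most $n_0$ intervals or points, with $n_0$ independent of $\varsigma$ and $\delta$. The supremum over $\varsigma$ of their lengths is a subanalytic function of $\delta$. It tends to zero with $\delta$, since otherwise compactness would produce a $\varsigma$ with infinitely many zeros. So it is at most $\delta^\gamma$ for some $\gamma>0$ and all small $\delta$. Thus $\{\phi\le\delta\}$ is covered by $n_0^2$ squares of side $\delta^\gamma$.

Suppose that, for given $N$ and $\tau$, there are two independent vectors as in the statement, or there is one with $k\geq0$ and $|Q(k/|k|)|<N^{-\tau}$. After orthonormalising or normalising, we get $\phi\le N^{3-\tau}$ for one of $O(N^8)$ values of $\varsigma$. Such points are covered by $O(N^8)$ squares of side $N^{(3-\tau)\gamma}$. The points for which this happens for infinitely many $N$ form a set of dimension at most $9/((\tau-3)\gamma)$. Its intersection over all $\tau>3$ has dimension zero, and countably many squares cover $\RR$ and $\RR^*$.

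Finally, at a point outside $\RR^*$ one of the vectors is a resonance of order at most four. It has entries of both signs, so no vector parallel to it is non-negative.
\end{proof}

\section{Non-linear stability}\label{nonlinear}

Fix a co-parallel ellipsoid with $G\le0$, and let $\ell\in\mathbb R^2$ be the variation of $(L,R)$. Since $\A>0$, the $S_2$-equilibrium depends analytically on $\ell$. We move it to the origin and subtract its energy. Then $u=(\zeta,\ell)$, with $\zeta\in\mathbb R^8$ canonical, and
\[
H=H_2(\zeta)+O(|\zeta|^2|u|).
\]
When $G=0$ we use \eqref{H2zero}, and we set $\lambda=(\omega_1,\omega_2,\omega_3)$, $I=(I_1,I_2,I_3)$ and $\K=\mathbb Z^3$.

Given a subgroup $\M\subset\K$, call a series \emph{$\M$-normal} if all its harmonics in the angles conjugate to $I$ lie in $\M$. Such a series commutes with $n\cdot I$ for every $n\perp\M$. The $\M$-normal forms of $H$ that we meet are of three kinds.
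\begin{enumerate}
\item[(A)] $G<0$, and $\M$ is zero or lies on a line spanned by a vector $k$ with entries of both signs. Then there is $n\perp\M$ with positive entries. For an integer vector $k$ they can be taken in $[1,|k|]$.

\item[(B)] The point lies in $\RR^*$, and $\M$ lies on a line spanned by a real vector $k\ge0$, $|k|=1$, and has no non-zero element of order at most four. Put $J=\sum I_j=\frac12|\zeta|^2$ and $\Xi=|I-Jk|$. The components of $I-Jk$ have the form $n\cdot I$ with $n\perp\M$, and
\begin{equation}\label{formB}
H=(k\cdot\lambda)J+Q(k)J^2+O\big(\Xi+|\ell||\zeta|^2+|\zeta|^5\big).
\end{equation}

\item[(C)] $G=0$, and $\M=\K\cap n^\perp$, where $n$ has positive entries. Put $\Xi=I_1+I_2+I_3$. No normal monomial is linear in the first three pairs of variables, and those free of these variables are even in $(X,Y)$. It follows that the coefficient of $X^4$ is the number $Q_0$ of Lemma \ref{quartic}, and
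\begin{equation}\label{formC}
H=-\tfrac12Y^2+Q_0X^4+O\big(\Xi+|\ell||\zeta|^2+|Y||\zeta|^3+|\zeta|^6\big).
\end{equation}
\end{enumerate}

\begin{proof}[Proof of formal stability]
Remove from $\RR$ the points with two independent resonances, and the points of $\RR^*$ with a resonance $k\ge0$ such that $Q(k)=0$. By Proposition \ref{arcs}, we have removed a countable union of discrete sets. At any remaining point, and at any point with $G=0$, put $H$ in formal $\M$-normal form for $\M=\{k\in\K:k\cdot\lambda=0\}$. By \eqref{kfour}, one of (A), (B), (C) applies.

In case (A), $|\ell|^2+n\cdot I$ is a positive definite integral. In case (B) we have $k\cdot\lambda=0$ and $Q(k)\ne0$. So by \eqref{formB} the integral $|\ell|^2+\sum_j(I_j-Jk_j)^2+H^2$ satisfies the definition with $M=8$. In case (C) we take $n=\lambda$. Since $Q_0<0$, \eqref{formC} gives the same conclusion for $|\ell|^2+(\lambda\cdot I)^2+H^2$.
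\end{proof}

\begin{proof}[Proof of Nekhoroshev stability]
Fix $\alpha\in(0,\frac12)$. Put $\rho=\e^\alpha$ and $N=\lceil\e^{-\beta}\rceil$, where $\beta>0$ will be small.

If $G<0$, take a point as in Lemma \ref{dioph}. Let $\M$ be the intersection of $\K$ with the span of the vectors described there. For large $N$ we are in case (A), or in case (B) with $|Q(k)|\ge N^{-\tau}$.

If $G=0$, we use simultaneous approximation, as Lochak does \cite{Lochak}. By Dirichlet's theorem there are an integer $1\le m\le(2N)^3$ and $n\in\mathbb Z^3$ with $|m\omega_j-n_j|\le1/(2N)$. For large $N$ the entries of $n$ are positive. Put $\M=\K\cap n^\perp$. If $|k|\le N$ and $k\notin\M$, then $|k\cdot\lambda|\ge1/(2m)\ge N^{-4}$. So we are in case (C), with $\tau=4$.

In all cases, pass to the coordinates of Lemma \ref{NF}. Write $f\lesssim g$ if $|f|\le N^Cg$ for some $C$ independent of $\e$ and $\beta$. For small $\beta$, such a factor $N^C$ is smaller than any prescribed positive power of $1/\e$. The error bounds in \eqref{formB} and \eqref{formC} hold in this sense for the terms of degree at most $N$. For $|u|\le2\rho$ and small $\beta$, the remaining terms and their gradient are at most $\e^2e^{-N}$.

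Take a solution with $|u(0)|\le2\e$. Then $\ell=O(\e)$ and $H=O(\e^2)$ at all times. Suppose that $|\zeta|$ first reaches $\rho$ at a time $t_1$ with $|t_1|\le e^N$. Up to that time $n\cdot I=O(|n|\e^2)$ for every $n\perp\M$. We derive a contradiction in each case.

In case (A) this gives $\rho^2\lesssim\e^2$, which is false for small $\beta$ and $\e$.

In case (B) it gives $\Xi\lesssim\e^2$. Choose an earlier time $t_2$ with $J(t_2)=\frac12J(t_1)$. The term linear in $J$ cancels from $H(t_1)-2H(t_2)$, so \eqref{formB} yields
\[
Q(k)\rho^4\lesssim\e^2+\e\rho^2+\rho^5=\rho^4\big(\e^{2-4\alpha}+\e^{1-2\alpha}+\e^\alpha\big).
\]
For small $\beta$ and $\e$ this contradicts $|Q(k)|\ge N^{-\tau}$.

In case (C) we again have $\Xi\lesssim\e^2$, so $X^2+Y^2\ge\rho^2/2$ at time $t_1$. Since $Q_0<0$, \eqref{formC} gives
\[
Y^2+\rho^4\lesssim\e^2+\e\rho^2+\rho\,(Y^2+\rho^4),
\]
which is also false for small $\beta$ and $\e$.

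So $|\zeta|<\rho$ for $|t|\le e^N$. The constant factors lost in changing coordinates are absorbed by starting from a slightly larger $\alpha$. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Conclusions}\label{conclusions}

Together with Riemann's results, Theorem \ref{main} shows that the linear stability boundary of the $S_2$-ellipsoids is also their boundary of formal and of Nekhoroshev stability, up to a countable set and a set of dimension zero respectively. The ellipsoids on the boundary are stable in both senses, although their linearisation has a Jordan block.

Two questions remain open. We do not know whether the exceptional sets in the region $G<0$ are empty. Nor have we decided Liapunov stability, which does not follow from formal stability in four degrees of freedom \cite{Fayad}. Our bifurcation statement concerns equilibria; for the invariant $3$-tori near $G=0$ we refer to \cite{MPY}.

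\appendix

\section{Algebraic independence of the integrals $C_n$}

\begin{lem}\label{transc}
Let the shape move along a non-constant analytic arc, and let $\g$ be an independent variable. Then $\C(x,y,C_0,C_1,C_2)$ has transcendence degree at least four over $\C$.
\end{lem}

We use the main theorem of Bakker and Tsimerman \cite{BT}; see also \cite{BCFN}. Consider an admissible graded-polarisable variation of integral mixed Hodge structures on a smooth variety $\mathcal Y$, with algebraic monodromy group $\mathbf G$. Let $\Sigma$ be a flat leaf in the algebraic frame bundle. Its Zariski closure $\Omega$ is a principal bundle over $\mathcal Y$ whose group has identity component $\mathbf G$. The theorem states:
\begin{quote}
If $\mathcal W\subset\Omega$ is an algebraic subvariety and $\mathcal U$ is a component of $\mathcal W\cap\Sigma$ with $\dim\mathcal W<\dim\mathcal U+\dim\mathbf G$, then $\mathcal U$ projects into a proper algebraic subvariety of $\mathcal Y$.
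\end{quote}
The monodromy computation below is standard; compare \cite{Andre}.

\begin{proof}
Let $\mathcal Y$ be the smooth part of the Zariski closure of the arc in $\{b\in\C^3:b_1b_3=1\}$, restricted to the open set where the $b_i^2$ are distinct and non-zero. Over $\mathcal Y$ consider the elliptic curve $\mathsf E: w^2=\prod(s+b_i^2)$, with its point at infinity $\mathsf O$ and the point $\mathsf P=(0,b_1b_2b_3)$. We apply the theorem to the variation $H_1(\mathsf E,\{\mathsf O,\mathsf P\})$.

Let $\gamma$ be the class of the real path $s\ge0$, $w>0$. The forms $ds/w$ and $ds/((s+b_1^2)w)$ are regular at $\mathsf O$ and $\mathsf P$ and give a basis of the de Rham cohomology of $\mathsf E$. Their integrals are therefore algebraic coordinates on the affine planes $\gamma+H_1(\mathsf E,\C)$. The coordinates of $\gamma$ are $-\V/(2\pi\g)$ and $A_1/(2\pi\g)$.

We claim that the orbit $\mathbf G\gamma$ has dimension two. For this we may replace $\mathcal Y$ by a finite cover.

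Suppose first that the $j$-invariant is constant, so that we may take $\mathsf E$ constant. The pair $(\mathsf E,\mathsf P)$ determines the shape up to finitely many choices, so $\mathsf P:\mathcal Y\to\mathsf E$ is not constant. The image of $\pi_1(\mathcal Y)$ then has finite index in $H_1(\mathsf E,\mathbb Z)$, and $\mathbf G$ contains all translations of the plane.

If the $j$-invariant is not constant, the linear parts of $\mathbf G$ fill $SL_2$. So either $\mathbf G$ contains all translations, or $\mathbf G\cong SL_2$ has one fixed point and one open orbit. Suppose $\gamma$ were the fixed point. Then $\int_\gamma ds/w$ would be single-valued on a finite cover of $\mathcal Y$. Dividing it by integers, we find that $\mathsf P$ is divisible by every integer in the group of sections of $\mathsf E$ over that cover. This group is finitely generated by the Lang--N\'eron theorem, so $\mathsf P=\mathsf O$, which is false. This proves the claim.

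Lift the complexified arc to $\Sigma$, and let $\mathcal W$ be the Zariski closure of the lift. The arc is Zariski dense in $\mathcal Y$, so the theorem gives $\dim\mathcal W\ge1+\dim\mathbf G$. The map on $\Omega$ that sends a frame to the vector corresponding to $\gamma$ has fibres of dimension $\dim\mathbf G-2$. So the image of $\mathcal W$ has dimension at least three. In other words, $\C(b,\V/\g,A_1/\g)$ has transcendence degree at least three, and adjoining $\g$ raises it to at least four. All these functions are algebraic over $\C(x,y,C_0,C_1,C_2)$, by \eqref{derivs}, \eqref{pde} and $\sum A_i=4\pi\g/(b_1b_2b_3)$.
\end{proof}

\section{Non-linear normal form}

The following is a crude form of standard estimates \cite{GDFGS}, in the setting of Section \ref{nonlinear}.

\begin{lem}\label{NF}
For each $\tau>0$ there is $A>0$ such that the following holds for all large $N$. Suppose $|k\cdot\lambda|\ge N^{-\tau}$ for all $k\in\K\setminus\M$ with $|k|\le N$. Then there is a real analytic symplectic change of coordinates on $|u|\le N^{-A}$ which is tangent to the identity, preserves $\ell$, commutes with $\sigma$ and changes $|u|$ by a factor of at most two. In the new coordinates $H=O(|\zeta|^2)$, its terms of degree at most $N$ are $\M$-normal, and its coefficients of each degree $j$ have absolute sum at most $N^{Aj}$.
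\end{lem}

\begin{proof}
Use complex normal coordinates for the oscillators, and the norms $\|f\|_r=\sum|f_m|r^{|m|}$. If $G=0$, first replace $(X,Y)$ by $(N^{\tau+2}X,N^{-\tau-2}Y)$. On polynomials of degree at most $N$, the nilpotent part of $\{H_2,\cdot\}$ then has norm at most $N^{-2\tau-3}$. In either case $\{H_2,\cdot\}$ has an inverse of norm at most $2N^\tau$ on the span of the non-normal monomials of degree at most $N$.

Scale $u$ by a fixed negative power of $N$, and $H$ accordingly, so that $f=H-H_2$ satisfies $\|f\|_2\le N^{-\tau-4}$. Remove the non-normal terms of degrees $3,\dots,N$ in turn by Lie series, reducing the radius by $1/N$ at each step. Each generating function is real, $\sigma$-invariant and $O(|\zeta|^2)$, and has norm at most $2N^\tau\|f\|$. Deleting monomials does not increase the norm. So by Cauchy's estimates each step multiplies $\|f\|$ by at most $1+O(N^{\tau+2}\|f\|)=1+O(N^{-2})$.

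At the end $\|f\|_1\le2N^{-\tau-4}$, and the change of coordinates is holomorphic and bounded on the unit polydisc. It is tangent to the identity. Undoing the scalings and taking $A$ large gives the statement.
\end{proof}

\end{document}
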